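\documentclass[10pt]{article}
\usepackage[a4paper,text={16cm,23cm}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\E}{\mathbb E}
\newcommand*{\R}{\mathbb R}
\newcommand*{\N}{\mathbb N}
\newcommand*{\cL}{\mathcal L}
\newcommand*{\Dom}{\mathcal D(\mathcal L)}

\title{Asymptotic pseudotrajectories of inhomogeneous Markov chains\\ through a sawtooth corrector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}[c]{.8\textwidth}
\textbf{Abstract:} Bena\"im, Bouguet and Cloez proved that the laws of an inhomogeneous Markov chain whose discrete generators converge form an asymptotic pseudotrajectory of the limit semigroup, with an explicit rate. We give a short proof of this theorem, under the same assumptions and with the same rate. We add a sawtooth corrector to the test function and differentiate once. This yields an exact formula for the error, whose terms are bounded directly by the assumptions. The formula also covers a larger class of test functions, and an example shows that the rates are optimal for both classes.

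\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}\label{sec:intro}

Let $(y_n)_{n\geq0}$ be an inhomogeneous Markov chain on $\R^D$, and let $(\gamma_n)_{n\geq1}$ be positive, non-increasing steps which tend to $0$ and have infinite sum. The discrete generators of the chain are
\begin{equation}\label{eq:Ln}
\cL_nf(y):=\gamma_{n+1}^{-1}\,\E\left[f(y_{n+1})-f(y)\mid y_n=y\right].
\end{equation}
Suppose that they approach the generator $\cL$ of a Markov semigroup $(P_t)$. The main theorem of Bena\"im, Bouguet and Cloez \cite[Theorem~2.6]{BBC17} says that, on the clock $\tau_n=\gamma_1+\dots+\gamma_n$, the law of the chain follows $(P_t)$ more and more closely over time windows of fixed length. In the language of \cite{BH96,Ben99}, it is an asymptotic pseudotrajectory. Our aim is to simplify the proof of this result.

The theorem is applied in \cite{BBC17} to weighted random walks, bandit algorithms and Euler schemes, and in \cite{BC18} to freezing Markov chains. A counterpart for stochastic differential equations, where there is no time grid, is developed in \cite{BW26}.

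Two methods are commonly used to compare a chain with a semigroup. The first is Lindeberg's replacement scheme; see \cite[Theorem~2.1]{CSX23} for a general Markovian version. It is the method of \cite{BBC17}. There, a preliminary lemma gives a Taylor expansion of $P_tf$, the endpoints of the window are moved to the grid, and the two laws are joined by a sequence of hybrid laws whose consecutive distances are estimated and summed. The second method passes through the exponential of the discrete generator and combines Chernoff's $\sqrt n$-lemma with Duhamel's formula \cite{CT08,Nam20}. It is designed for constant steps, and its error is the square root of the step, which is too large for the theorem.

We follow instead a single real function. Let $\mu_u$ be the law of the chain at time $u$, let $\theta_u$ be the time elapsed since its last step, and let $g_u=P_{t+s-u}f$. The function is
\begin{equation}\label{eq:psi}
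\psi(u):=\mu_u\left(g_u+\theta_u\cL g_u\right),\qquad t\leq u\leq t+s.
\end{equation}
Between two steps of the chain, the first-order terms of $\psi'$ cancel. At a step, the jump of $\psi$ is exactly the discrepancy between $\cL_n$ and $\cL$. The fundamental theorem of calculus then gives the error as an identity, valid for all real times $t,s\geq0$. No expansion of the semigroup, no hybrid laws and no separate argument for times off the grid are needed.

The ingredients are classical. Testing against the backward solution $g_u$ is standard in weak error analysis \cite{TT90}, and we share this idea with \cite{BBC17}. Adding a small term to cancel a large one is the perturbed test function method of Kurtz \cite{Kur75} and Kushner \cite{Kus84}, and $\theta_u$ is the sawtooth of the Euler--Maclaurin formula. Our contribution is the choice \eqref{eq:psi} and the resulting identity, which we have not seen used for this problem.

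The plan is the following. Section~\ref{sec:results} contains the assumptions, the theorem of \cite{BBC17} (Theorem~\ref{thm:main}) and an extension to less regular test functions (Theorem~\ref{thm:first}). Section~\ref{sec:illustration} shows that both rates are attained. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:appendix} checks a routine point about the example. The proof of Theorem~\ref{thm:main} consists of Remark~\ref{rem:lyap} and Section~\ref{sec:mainproof}.

\section{Main results}\label{sec:results}

\subsection{Framework}

Our notation is close to that of \cite{BBC17}.
\begin{itemize}
\item Multi-indices $N\in\N^D$ are ordered componentwise. The space $\mathscr C_b^N$ consists of the functions whose partial derivatives $f^{(j)}$, $j\leq N$, are continuous and bounded, and $\|f\|_N:=\sum_{j\leq N}\|f^{(j)}\|_\infty$.
\item $\mathscr C_0^0$ and $\mathscr C_c^0$ are the spaces of continuous functions vanishing at infinity and with compact support, respectively.
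\item $\chi_N(x):=\sum_{i=1}^D\sum_{k=0}^{N_i}|x_i|^k$, and $\vee,\wedge$ stand for maximum and minimum.
\item For a class of functions $\mathscr F$, we set $d_{\mathscr F}(\mu,\nu):=\sup_{f\in\mathscr F}|\mu(f)-\nu(f)|$.
\end{itemize}

Let $(P_t)_{t\geq0}$ be a Markov semigroup on $\R^D$, and let $\Phi(\nu,t):=\nu P_t$. Its generator $(\cL,\Dom)$ is taken for the uniform norm, on a closed invariant space of bounded Borel functions where $(P_t)$ is strongly continuous. This space may be $\mathscr C_0^0$ for a Feller semigroup, or the largest such space. Besides $\|P_tf\|_\infty\leq\|f\|_\infty$, we only need Kolmogorov's equation \cite[Chapter~1, Proposition~1.5]{EK86}: if $f\in\Dom$, then $P_tf\in\Dom$, the map $t\mapsto P_tf$ is continuously differentiable for the uniform norm, and
\begin{equation}\label{eq:kolmogorov}
\frac{d}{dt}P_tf=\cL P_tf=P_t\cL f.
\end{equation}

Set $\tau_0:=0$ and $\tau_n:=\gamma_1+\dots+\gamma_n$. For $t\geq0$, define $m(t)$ by $\tau_{m(t)}\leq t<\tau_{m(t)+1}$. Let $\mu_t$ be the law of $y_{m(t)}$, and let
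\[\theta_t:=t-\tau_{m(t)}\in[0,\gamma_{m(t)+1}).\]
We measure the error over a window of length $T$ by
\[\Delta_{\mathscr F}(t,T):=\sup_{0\leq s\leq T}d_{\mathscr F}\left(\mu_{t+s},\Phi(\mu_t,s)\right).\]
The curve $(\mu_t)$ is an \emph{asymptotic pseudotrajectory} of $\Phi$ for $d_{\mathscr F}$ when $\lim_{t\to\infty}\Delta_{\mathscr F}(t,T)=0$ for every $T>0$. For $\lambda\in(0,+\infty]$, it is a \emph{$\lambda$-pseudotrajectory} when $\limsup_{t\to\infty}t^{-1}\log\Delta_{\mathscr F}(t,T)\leq-\lambda$ for every $T>0$.

\subsection{Assumptions and main theorem}

Fix multi-indices $d_1$ and $N_1\leq N_2$. The next three statements are Assumptions~2.1--2.3 of \cite{BBC17}. In the second one we have summed their bounds over the derivatives, which only changes the value of $C_T$.

\begin{assumption}[Convergence of generators]\label{as:gen}
For some constant $M_1$ and some non-increasing sequence $(\epsilon_n)_{n\geq1}$ with limit $0$,
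\[|\cL_nf(y)-\cL f(y)|\leq M_1\,\chi_{d_1}(y)\,\|f\|_{N_1}\,\epsilon_n\]
whenever $n\geq1$, $f\in\Dom\cap\mathscr C_b^{N_1}$ and $y$ is in the support of the law of $y_n$.
\end{assumption}

\begin{assumption}[Regularity of the semigroup]\label{as:reg}
For each $T>0$, the operators $P_t$, $t\leq T$, map $\mathscr C_b^{N_2}$ into $\mathscr C_b^{N_1}$, and $\|P_tf\|_{N_1}\leq C_T\|f\|_{N_2}$ for some constant $C_T$.
\end{assumption}

\begin{assumption}[Bounded moments]\label{as:mom}
For some multi-index $d\geq d_1$, either i) or ii) is true.
\begin{enumerate}[i)]
\item $M_2:=\sup_{n\geq0}\E[\chi_d(y_n)]$ is finite.
\item There are constants $a,\alpha,\beta>0$ and a function $V\geq0$ with $V\geq\chi_d$ on $\{|y|>a\}$, such that every $\E[V(y_n)]$ is finite and, for $n$ large, $\cL_nV\leq-\alpha V+\beta$ on the support of the law of $y_n$.
\end{enumerate}
\end{assumption}

\begin{remark}[Reduction to \textit{i)}]\label{rem:lyap}
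We recall the usual argument, also given in \cite{BBC17}. Under \textit{ii)}, the finite numbers $v_n:=\E[V(y_n)]$ satisfy, for $n$ large,
\[v_{n+1}\leq(1-\alpha\gamma_{n+1})v_n+\beta\gamma_{n+1}\leq v_n\vee(\beta/\alpha).\]
Hence they are bounded, and \textit{i)} follows from $\chi_d\leq V+\sup_{|y|\leq a}\chi_d(y)$.
\end{remark}

The test functions and the rate are
\begin{gather*}
\mathscr F:=\left\{f\in\Dom\cap\mathscr C_b^{N_2}:\ \cL f\in\Dom,\ \|\cL f\|_\infty+\|\cL\cL f\|_\infty+\|f\|_{N_2}\leq1\right\},\\
\lambda(\gamma,\epsilon):=-\limsup_{n\to\infty}\frac{\log(\gamma_n\vee\epsilon_n)}{\tau_n}.
\end{gather*}

\begin{theorem}[Asymptotic pseudotrajectories]\label{thm:main}
Under Assumptions~\ref{as:gen}, \ref{as:reg} and \ref{as:mom}, for all $T>0$ and $t\geq\gamma_1$,
\begin{equation}\label{eq:bound}
\Delta_{\mathscr F}(t,T)\leq(T+2)\,\gamma_{m(t)}+(T+\gamma_1)M_1M_2C_T\,\epsilon_{m(t)}.
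\end{equation}
In particular, $(\mu_t)$ is an asymptotic pseudotrajectory of $\Phi$ for $d_{\mathscr F}$, and it is a $\lambda(\gamma,\epsilon)$-pseudotrajectory whenever $\lambda(\gamma,\epsilon)>0$.
\end{theorem}

\subsection{Consequences}

The condition on $\cL\cL f$ can be inconvenient to check. Our error formula isolates it in one term, and this allows us to remove it. Let
\[\mathscr H:=\left\{f\in\Dom\cap\mathscr C_b^{N_2}:\ \|\cL f\|_\infty+\|f\|_{N_2}\leq1\right\}\supseteq\mathscr F.\]

\begin{theorem}[First-order test functions]\label{thm:first}
Under the same assumptions, for each $T>0$ there is a constant $C$ such that, for $t\geq\gamma_1$,
\[\Delta_{\mathscr H}(t,T)\leq C\left(\sqrt{\gamma_{m(t)}}\vee\epsilon_{m(t)}\right).\]
\end{theorem}

Nothing is lost in the rate when $\epsilon_n\geq\sqrt{\gamma_n}$, as for the random walks and Euler schemes of \cite[Sections~3.1 and~3.3]{BBC17}. The contrast between order $\gamma$ on the domain of $\cL\cL$ and order $\sqrt\gamma$ on the domain of $\cL$ is familiar in the approximation theory of semigroups; see \cite{GT14,Nam20}.

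\section{Illustration}\label{sec:illustration}

We compare a deterministic chain with a Yule process. Take $D=1$, $\gamma_n=1/n$ and $y_n=n+1$. Let $(P_t)$ be the semigroup of the process which jumps from $x$ to $x+1$ at rate $x\vee1$, so that
\begin{equation}\label{eq:yule}
\cL f(x)=(x\vee1)\left[f(x+1)-f(x)\right].
\end{equation}
By Lemma~\ref{lem:yule}, it is Feller, it preserves $\mathscr C_b^0$, and $\mathscr C_c^0\subseteq\Dom$. Since $\cL_nf(y_n)=\cL f(y_n)$, the three assumptions hold with $N_1=N_2=d_1=d=0$ and $\epsilon_n=0$. Here $\lambda(\gamma,\epsilon)=1$.

\begin{proposition}[Optimality of the rates]\label{prop:yule}
In this model, for every $T\geq\log2$,
\[\limsup_{t\to\infty}\frac1t\log\Delta_{\mathscr F}(t,T)=-1,\qquad\limsup_{t\to\infty}\frac1t\log\Delta_{\mathscr H}(t,T)=-\frac12.\]
\end{proposition}

Thus the exponent in Theorem~\ref{thm:main} cannot be improved, and it is no longer valid if the condition on $\cL\cL f$ is dropped.

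\begin{proof}[Proof of Proposition~\ref{prop:yule}]
The upper bounds follow from Theorems~\ref{thm:main} and \ref{thm:first}. For the lower bounds, take $n\geq4$, $t=\tau_{n-1}=\log n+O(1)$ and $s=\log2$. Since
\[\sum_{k=n}^{2n-2}\frac1k\leq\log2<\sum_{k=n}^{2n-1}\frac1k,\]
we have $\mu_t=\delta_n$ and $\mu_{t+s}=\delta_{2n-1}$. The Yule process started from $n$ is distributed at time $\log 2$ as a sum $S_n$ of $n$ independent geometric variables of mean $2$ \cite[Section~XVII.3]{Fel68}. For $f(x)=\varphi(x/n)$, the error is therefore
\[e_n:=\mu_{t+s}(f)-\mu_t(P_sf)=\varphi(2-1/n)-\E[\varphi(S_n/n)].\]

First, let $\varphi$ be smooth, supported in $[1,3]$, with $\varphi(z)=z$ on $[3/2,5/2]$. Then $\cL f$ is supported in $[n-1,3n]$, it is $O(1)$, and its derivative is $O(1/n)$. Hence $\cL\cL f=O(1)$, and a fixed positive multiple of $f$ lies in $\mathscr F$. As $|\varphi(z)-z|\leq C(z-2)^4$ and $\E[(S_n/n-2)^4]=O(n^{-2})$, we get $e_n=-1/n+O(n^{-2})$.

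Next, let $\varphi(z)=\frac13\left(\frac12-|z-2|\right)_+$. Then $\|f\|_\infty=1/6$ and $\|\cL f\|_\infty\leq5/6$, so $f\in\mathscr H$. Moreover,
\[3e_n=\E\left[|S_n/n-2|\wedge\tfrac12\right]-\frac1n\geq\frac{\mathbb P(|S_n-2n|\geq\sqrt n)}{\sqrt n}-\frac1n,\]
and the probability has a positive limit by the central limit theorem.
\end{proof}

\section{Proofs of theorems}\label{sec:proofs}

\subsection{The main theorem}\label{sec:mainproof}

\begin{lemma}[Error formula]\label{lem:formula}
Let $f\in\Dom$ with $\cL f\in\Dom$, let $t,s\geq0$, and set $g_u:=P_{t+s-u}f$. Then
\begin{equation}\label{eq:formula}
\begin{split}
\mu_{t+s}(f)-\mu_t(P_sf)
&=\theta_t\,\mu_t(\cL g_t)-\theta_{t+s}\,\mu_{t+s}(\cL f)-\int_t^{t+s}\theta_u\,\mu_u(\cL\cL g_u)\,du\\
&\quad+\sum_{k=m(t)}^{m(t+s)-1}\gamma_{k+1}\,\E\left[(\cL_k-\cL)g_{\tau_{k+1}}(y_k)\right].
\end{split}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:formula}]
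Let $\psi(u):=\mu_u(g_u+\theta_u\cL g_u)$ on $[t,t+s]$. Between two grid points, $\mu_u$ is constant and $\theta_u$ has slope $1$. So \eqref{eq:kolmogorov}, applied to $f$ and to $\cL f$, gives
\[\psi'(u)=\mu_u\left(-\cL g_u+\cL g_u-\theta_u\cL\cL g_u\right)=-\theta_u\,\mu_u(\cL\cL g_u).\]
At a grid point $u=\tau_{k+1}$, the chain moves from $y_k$ to $y_{k+1}$ and $\theta$ drops from $\gamma_{k+1}$ to $0$. So
\[\psi(u)-\psi(u^-)=\E\left[g_u(y_{k+1})-g_u(y_k)-\gamma_{k+1}\cL g_u(y_k)\right]=\gamma_{k+1}\,\E\left[(\cL_k-\cL)g_u(y_k)\right].\]
As $\psi$ is right-continuous, $\psi(t+s)-\psi(t)$ is the integral of $\psi'$ plus the jumps in $(t,t+s]$. Since $g_{t+s}=f$ and $g_t=P_sf$, this is \eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in\mathscr F$, $s\leq T$ and $n:=m(t)\geq1$. On $[t,t+s]$ we have $0\leq\theta_u\leq\gamma_n$. Also, $\cL g_u=P_{t+s-u}\cL f$ and $\cL\cL g_u=P_{t+s-u}\cL\cL f$ are bounded by $1$. The first three terms on the right of \eqref{eq:formula} thus contribute at most $(T+2)\gamma_n$ in absolute value.

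For $k\geq n$ and $0\leq v\leq T$, the function $P_vf$ lies in $\Dom\cap\mathscr C_b^{N_1}$, and the three assumptions give
\begin{equation}\label{eq:jump}
\left|\E\left[(\cL_k-\cL)P_vf(y_k)\right]\right|\leq M_1\,\E[\chi_{d_1}(y_k)]\,\|P_vf\|_{N_1}\,\epsilon_k\leq M_1M_2C_T\,\|f\|_{N_2}\,\epsilon_n.
\end{equation}
The weights $\gamma_{k+1}$ in \eqref{eq:formula} add up to $\tau_{m(t+s)}-\tau_{m(t)}\leq s+\theta_t\leq T+\gamma_1$. This proves \eqref{eq:bound}.

The right-hand side of \eqref{eq:bound} tends to $0$. Finally, since $\tau_{m(t)}/t\to1$,
\[\limsup_{t\to\infty}\frac{\log\Delta_{\mathscr F}(t,T)}{t}\leq\limsup_{t\to\infty}\frac{\log(\gamma_{m(t)}\vee\epsilon_{m(t)})}{\tau_{m(t)}}=-\lambda(\gamma,\epsilon),\]
also when $\lambda(\gamma,\epsilon)=+\infty$.
\end{proof}

\begin{remark}[Choice of the corrector]
The corrector has to be built on the limit generator. Interpolating the laws linearly would amount to using $\theta_u\cL_{m(u)}g_u$ in its place. The derivative would then involve $\cL_{m(u)}\cL g_u$, to which Assumption~\ref{as:gen} does not apply, since $\cL g_u$ need not belong to $\mathscr C_b^{N_1}$.
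\end{remark}

\subsection{First-order test functions}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Let $f\in\mathscr H$, $s\leq T$, $n:=m(t)\geq1$ and $h:=\sqrt{\gamma_n}$. We use the Steklov average $f_h:=h^{-1}\int_0^hP_rf\,dr$. By \eqref{eq:kolmogorov} and the closedness of $\cL$, we have $f_h\in\Dom$ and $\cL f_h=h^{-1}(P_hf-f)\in\Dom$, with
\[\|f_h-f\|_\infty\leq\frac h2,\qquad\|\cL f_h\|_\infty\leq1,\qquad\|\cL\cL f_h\|_\infty=\frac{\|P_h\cL f-\cL f\|_\infty}{h}\leq\frac2h.\]
Moreover, $(\cL_k-\cL)P_vf_h$ is the average of $(\cL_k-\cL)P_{v+r}f$ over $r\in[0,h]$. So \eqref{eq:jump}, on the horizon $T':=T+\sqrt{\gamma_1}$, bounds its expectation at $y_k$ by $M_1M_2C_{T'}\epsilon_n$ in absolute value. Replacing $f$ by $f_h$ changes the error by at most $h$. Lemma~\ref{lem:formula}, applied to $f_h$, now gives
\[|\mu_{t+s}(f)-\mu_t(P_sf)|\leq h+\gamma_n\left(2+\frac{2T}h\right)+(T+\gamma_1)M_1M_2C_{T'}\,\epsilon_n,\]
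which is the claimed bound.
\end{proof}

\section{Appendix}\label{sec:appendix}

\begin{lemma}[The Yule semigroup]\label{lem:yule}
The semigroup of Section~\ref{sec:illustration} preserves $\mathscr C_b^0$ and is Feller. Its domain contains $\mathscr C_c^0$, and its generator is given by \eqref{eq:yule} on the whole domain.
\end{lemma}

\begin{proof}
Write $P_tf(x)=\sum_{k\geq0}p_k(t,x)f(x+k)$, where $p_k(t,x)$ is the probability of exactly $k$ jumps up to time $t$. These probabilities are continuous in $x$. They sum to $1$, because the inverse rates have a divergent sum. By Scheff\'e's lemma, $P_t$ preserves $\mathscr C_b^0$. It also preserves $\mathscr C_0^0$, since the paths are non-decreasing and the jump rate equals $1$ on $(-\infty,1]$.

Let $Af$ be the right-hand side of \eqref{eq:yule}. For fixed $x$, two jumps or more have probability $O(t^2)$, so $t^{-1}(P_tf-f)\to Af$ pointwise for bounded $f$. If $f\in\mathscr C_c^0$, then $Af\in\mathscr C_c^0$, and the forward equations for the $p_k$ give $P_tf-f=\int_0^tP_rAf\,dr$. This yields strong continuity on $\mathscr C_c^0$, hence on $\mathscr C_0^0$ by density, and then $\mathscr C_c^0\subseteq\Dom$.
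\end{proof}

\end{document}
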